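\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{K_{\mathcal{M}}}
\newcommand{\FM}{\mathcal{F}^{\mathcal{M}}}
\newcommand{\moduli}{\mathcal{H}(\kappa)}
\newcommand{\GL}{GL_2^{+}(\mathbb{R})}
\newcommand{\SL}{SL_2(\mathbb{R})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frakK}{\mathfrak{K}_{\mathcal{M}}}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of Ygouf's criterion for density of isoperiodic leaves in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

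\begin{document}

\parindent=0em

\maketitle

\begin{abstract}
Ygouf proved that the isoperiodic leaves of a rank one affine invariant orbifold with property $\mathcal{P}$ are projectively dense. We give a short proof of this criterion by exhibiting unipotent matrices that preserve a leaf and generate a dense subgroup of $\SL$. Apart from linear algebra in period coordinates, the proof uses two classical facts: translation surfaces have cylinders in more than one direction, and horocycle orbits do not diverge.
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $\moduli$ be a stratum of translation surfaces with labeled zeroes. The group $\GL$ acts on it, and by the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM} the orbit closures are affine invariant orbifolds: in period coordinates they are given by real linear equations. The stratum also carries the isoperiodic (or Rel) foliation, along which the zeroes move and the periods of closed curves stay fixed.

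\medskip

In principal strata, ergodicity of this foliation is due to McMullen \cite{McM} in genus 2 and 3. The general case is due to Hamenst\"adt \cite{Ham} and to Calsamiglia, Deroin and Francaviglia \cite{CDF}, who also classified the leaf closures. In other strata, dense leaves were found by Hooper and Weiss \cite{HW}, Ygouf \cite{Y20} and Winsor \cite{Win22}. See \cite{Win26} for recent progress on leaf closures.

\medskip

In \cite{Y20}, Ygouf studied the foliation $\FM$ formed by the isoperiodic deformations that stay in a given affine invariant orbifold $\M$. His main theorem says that in rank one, density of the leaves follows from an irrationality condition on a single cylinder decomposition, called property $\mathcal{P}$. He applied it to Prym eigenform loci and to $\mathcal{H}(2,1,1)$. He later showed in \cite{Y21} that in rank one the leaves are always either all closed or all projectively dense.

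\subsection{Statement of the result}

We give a new proof of the main theorem of \cite{Y20}.

\begin{theorem}[Ygouf]\label{A}
If a nonabsolute affine invariant orbifold $\M$ of rank one has property $\mathcal{P}$, then every leaf of $\FM$ is projectively dense.
\end{theorem}

The conclusion means that the closure of the leaf through $q\in\M$ consists of all the surfaces of $\M$ with the same area as $q$. Property $\mathcal{P}$ is recalled in Definition \ref{P}.

\medskip

We prove that the stabilizer of a leaf is dense in $\SL$. The argument rests on one observation. In rank one, the leaves through two nearby surfaces of area one differ by a matrix close to the identity, and this matrix is unipotent if some closed curve has the same nonzero period on both surfaces. Applied to small twists of the horizontal cylinders, the observation gives arbitrarily small horizontal shears in the stabilizer. Applied to a limit point of a horocycle orbit, it gives a shear in a second direction. These matrices generate a dense subgroup.

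\medskip

The proof in \cite{Y20} first places a horocycle orbit in the closure of a leaf, using the symplecticity theorem of Avila, Eskin and M\"oller. It then uses the topological transitivity of the $\GL$-action and the closing lemma (see \cite{Wri14}) to find a surface of the leaf fixed by a hyperbolic matrix. It ends with two cases, one of which relies on a result of \cite{HW}. The criterion can also be deduced from the dichotomy of \cite{Y21}, once a leaf is shown not to be closed. The proof of that dichotomy uses the finite affine measure of \cite{EM}, its conditional measures and the Borel density theorem. We need none of these tools, and we make no use of \cite{EM,EMM}. The two results we quote, Theorems \ref{masur} and \ref{nondiv}, hold for every translation surface and involve neither $\M$ nor the foliation. The dichotomy itself follows from our argument in a few more lines (Corollary \ref{dichotomy}).

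\medskip

Several ideas come from earlier work. Reading real isoperiodic deformations in a torus of twist parameters is the method of \cite{HW,Y20}, and Proposition \ref{small} is a version of the first step of \cite{Y20}. The stabilizer of a leaf appears in \cite{Y21}. The two statements proved in Section \ref{framework} are known, see \cite{Y20,CWY}. The step that replaces the heavier tools is Proposition \ref{parabolic}. It extends to leaves Veech's theorem that the cylinder directions of a lattice surface are parabolic \cite{Vee}. The device of carrying a cylinder to a limit point of its horocycle orbit is borrowed from Smillie and Weiss \cite{SW} and from Wright \cite{Wri15}, who used it to prove complete periodicity in rank one.

\subsection{Organisation of the paper}

Section \ref{framework} sets the notation and reduces Theorem \ref{A} to the density of a stabilizer. Section \ref{twists} produces the small horizontal shears. Section \ref{density} produces the second shear and concludes.

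\section{Framework}\label{framework}

\subsection{Period coordinates and affine invariant orbifolds}

Fix a closed oriented surface $S$ and a finite labeled set $\Sigma\subset S$ that models the zeroes. A translation surface marked by $(S,\Sigma)$ has a period class $\xi\in H^1(S,\Sigma,\C)$, and this class is a local coordinate on the space of marked surfaces. We identify $\C$ with $\R^2$, so that real $2\times 2$ matrices act on period classes. We write $\rho$ for the restriction map from relative to absolute cohomology, and we set
$$
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad U=\{h_t \mid t\in\R\}.
$$
Thus $U$ is the stabilizer in $\SL$ of any nonzero horizontal vector.

\medskip

An \emph{affine invariant orbifold} $\M\subset\moduli$ is the image of a connected complex orbifold under a proper immersion whose local branches are, in period coordinates, open subsets of spaces $V\otimes\C$ with $V$ a linear subspace of $H^1(S,\Sigma,\R)$. It is closed, connected and $\GL$-invariant. By properness, near any of its points it is a finite union of branches through that point. Its area one locus $\M_1$ is closed, and it is connected because it is the image of $\M$ under rescaling.

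\medskip

We say that $\M$ has \emph{rank one} if $\dim\rho(V)=2$. Since the zeroes are labeled, changes of marking act trivially on $\ker\rho$. By connectedness, the space
$$\frakK=V\cap\ker\rho$$
is therefore the same for all branches and all markings. We say that $\M$ is \emph{nonabsolute} if $\frakK\neq 0$.

\subsection{The leaves and their stabilizers}

The leaf $\FM_q$ of $q\in\M$ is the set of surfaces joined to $q$ by a path in $\M$ along which the absolute periods are constant. The area is constant on each leaf, and $g\cdot\FM_q=\FM_{g\cdot q}$ for all $g\in\GL$. After rescaling, the conclusion of Theorem \ref{A} therefore says that every leaf in $\M_1$ is dense in $\M_1$. We set
$$
\Gamma_q=\{g\in\SL \mid g\cdot\FM_q=\FM_q\}.
$$
This group depends only on the leaf of $q$, and $\Gamma_{g\cdot q}=g\Gamma_qg^{-1}$. \textbf{From now on, $\M$ has rank one.}

\begin{lem}\label{local}
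Let $x_j\to y$ in $\M_1$. Choose markings for which the marked surfaces converge, and let $\xi_j$ and $\xi$ be the period classes. For $j$ large there are $g_j\in\SL$ and $v_j\in\frakK\otimes\C$ such that $g_j\to\Id$,
$$
\xi_j=g_j\xi+v_j\qquad\text{and}\qquad \FM_{x_j}=g_j\cdot\FM_y.
$$
In particular, $\xi_j(\gamma)=g_j\,\xi(\gamma)$ for every closed curve $\gamma$.
\end{lem}

\begin{proof}
Let $V\otimes\C$ be a branch through $\xi$. Then $V$ contains $\mathrm{Re}\,\xi$ and $\mathrm{Im}\,\xi$. Their images under $\rho$ are independent, since their cup product is the area of $y$. As $\dim\rho(V)=2$, we get
$$
V=\R\,\mathrm{Re}\,\xi\oplus\R\,\mathrm{Im}\,\xi\oplus\frakK.
$$
So there is only one branch, and $(g,v)\mapsto g\xi+v$ is an $\R$-linear isomorphism from $M_2(\R)\times(\frakK\otimes\C)$ onto $V\otimes\C$. Hence $\xi_j=g_j\xi+v_j$ for $j$ large, with $(g_j,v_j)\to(\Id,0)$. The area of $x_j$ equals $\det g_j$, so $g_j\in\SL$. Finally, the short segment $g_j\xi+sv_j$, $0\leq s\leq 1$, is a path in $\M$ from $g_j\cdot y$ to $x_j$ with constant absolute periods.
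\end{proof}

\begin{prop}\label{reduction}
If $\Gamma_q$ is dense in $\SL$ for some $q\in\M_1$, then every leaf in $\M_1$ is dense in $\M_1$.
\end{prop}

\begin{proof}
The sets $\SL\cdot\FM_y$ partition $\M_1$, and they are open by Lemma \ref{local}. As $\M_1$ is connected, $\SL$ acts transitively on its leaves. Let $x,y\in\M_1$, and write $y=g\cdot x'$ with $g\in\SL$ and $x'\in\FM_x$. The group $\Gamma_x$ is conjugate to $\Gamma_q$, so it contains a sequence $g_j\to g$. The surfaces $g_j\cdot x'$ belong to $\FM_x$ and converge to $y$.
\end{proof}

\section{Twisting the horizontal cylinders}\label{twists}

Let $q\in\M$ be decomposed into horizontal cylinders $\mathcal{C}_1,\dots,\mathcal{C}_m$, of circumferences $c_1,\dots,c_m$. Choose a saddle connection $\sigma_i$ that crosses $\mathcal{C}_i$ from bottom to top. The decomposition is \emph{$\FM$-stable} if every $v\in\frakK$ vanishes on all the horizontal saddle connections of $q$. In that case we set
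$$
w_v=\left(\frac{v(\sigma_1)}{c_1},\dots,\frac{v(\sigma_m)}{c_m}\right),\qquad \K=\{w_v\mid v\in\frakK\}\subset\R^m.
$$

\begin{dfn}[\cite{Y20}]\label{P}
The surface $q$ has property $\mathcal{P}$ if its horizontal decomposition is $\FM$-stable and the subspace $\K$ is not spanned by rational vectors. The orbifold $\M$ has property $\mathcal{P}$ if one of its surfaces does.
\end{dfn}

Rescaling $q$ changes neither the stability nor $\K$, so such a surface can be taken in $\M_1$.

\begin{prop}\label{small}
If $q\in\M_1$ has property $\mathcal{P}$, then $\Gamma_q\cap U$ is dense in $U$.
\end{prop}

\begin{proof}
Mark $q$ and let $\xi$ be its period class. For $w\in\R^m$, let $\tau(w)$ be the surface obtained by shearing each $\mathcal{C}_i$ horizontally, so as to add $c_iw_i$ to the period of $\sigma_i$. It inherits a marking and depends continuously on $w$. Its period class is $\xi+\eta(w)$, where the real class $\eta(w)$ vanishes on the horizontal saddle connections and takes the value $c_iw_i$ on $\sigma_i$.

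\medskip

These curves generate $H_1(S,\Sigma,\Z)$, so stability gives $\eta(w_v)=v$ for $v\in\frakK$. The path $s\mapsto\tau(sw_v)$ thus has periods $\xi+sv$. The set of $s$ for which it lies in $\M$ is closed, and it is open because every branch contains the direction $v$. The path therefore stays in $\FM_q$. Integer vectors correspond to Dehn twists, which only change the marking, and so
$$
\tau(\K+\Z^m)\subset\FM_q.
$$

By property $\mathcal{P}$, the group $\K\cap\Z^m$ has rank less than $\dim\K$. The image of $\Z^m$ in $\R^m/\K$ then has rank greater than $\dim(\R^m/\K)$, so it is not discrete. This gives vectors $\varepsilon_j\in\K+\Z^m$ with $\varepsilon_j\notin\K$ and $\varepsilon_j\to0$. Apply Lemma \ref{local} to $\tau(\varepsilon_j)\to q$:
$$
\xi+\eta(\varepsilon_j)=g_j\xi+v_j,\qquad g_j\cdot\FM_q=\FM_{\tau(\varepsilon_j)}=\FM_q.
$$
The second equation says that $g_j\in\Gamma_q$. Evaluating the first one on the core curve of $\mathcal{C}_1$ shows that $g_j$ fixes $(c_1,0)$. Hence $g_j=h_{s_j}$ with $s_j\to0$. If $s_j$ were zero, the real class $\eta(\varepsilon_j)=v_j$ would lie in $\frakK$, and $\varepsilon_j=w_{v_j}$ would lie in $\K$. So the subgroup $\Gamma_q\cap U$ of $U\simeq\R$ has arbitrarily small nontrivial elements, and it is dense.
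\end{proof}

\section{Cylinder directions and density of the leaves}\label{density}

It remains to find an element of $\Gamma_q$ that moves the horizontal direction. We use the following two classical results.

\begin{thm}[Masur \cite{Mas}]\label{masur}
On every translation surface, the directions of cylinders are dense in the circle.
\end{thm}

\begin{thm}[Veech; Minsky and Weiss \cite{MW}]\label{nondiv}
For every $x\in\moduli$, there are times $t_j\to+\infty$ such that $h_{t_j}\cdot x$ converges in $\moduli$.
\end{thm}

The second statement is the qualitative form of \cite[Theorem 6.3]{MW}. That theorem provides $\epsilon>0$ and arbitrarily large times $t$ at which $h_t\cdot x$ has no saddle connection shorter than $\epsilon$, and the surfaces of a given area with this property form a compact subset of the stratum.

\begin{prop}\label{parabolic}
If $x\in\M_1$ has a cylinder in some direction, then $\Gamma_x$ contains a nontrivial unipotent matrix that fixes this direction.
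\end{prop}

\begin{proof}
Rotating $x$ conjugates $\Gamma_x$, so we may assume that the cylinder is horizontal. Let $c$ be its circumference. On every surface $h_t\cdot x$, its core curve has length $c$ and period $e=(c,0)$. By Theorem \ref{nondiv}, there are $t_j\to+\infty$ such that $x_j=h_{t_j}\cdot x$ converges to a surface $y$, and $y\in\M_1$ because $\M_1$ is closed. Let $g_j\to\Id$ be given by Lemma \ref{local}.

\medskip

Triangulate $y$ by saddle connections. For $j$ large, the identification of $y$ with $x_j$ given by the markings is realized by a map that is affine on each triangle, with derivatives close to $\Id$. Under this map, the core curve on $x_j$ corresponds to a closed curve on $y$ of length at most $2c$. By Lemma \ref{local}, the period of that curve on $y$ is $g_j^{-1}e$. Closed curves of length at most $2c$ on the compact surface $y$ represent finitely many homology classes, so the sequence $g_j^{-1}e$ takes finitely many values. As it tends to $e$, it is eventually equal to $e$.

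\medskip

Thus $g_j=h_{s_j}$ for $j$ large, with $s_j\to0$, and the relation $\FM_{x_j}=g_j\cdot\FM_y$ becomes
$$
h_{t_j-s_j}\cdot\FM_x=\FM_y.
$$
The numbers $t_j-s_j$ tend to infinity, so two of them have a nonzero difference $t$. Then $h_t\in\Gamma_x$.
\end{proof}

\begin{thm}[Theorem \ref{A}]
If $\M$ has rank one and property $\mathcal{P}$, then every leaf of $\FM$ is projectively dense.
\end{thm}

\begin{proof}
Let $q\in\M_1$ have property $\mathcal{P}$. By Proposition \ref{small}, the closed group $\overline{\Gamma_q}$ contains $U$. By Theorem \ref{masur} and Proposition \ref{parabolic}, it contains a unipotent matrix $p\neq\Id$ whose only eigendirection is not horizontal. Hence $e_1=(1,0)$ and $pe_1$ form a basis of $\R^2$. In this basis, $U$ and $pUp^{-1}$ are the groups of upper and of lower triangular unipotent matrices, which together generate $\SL$. So $\overline{\Gamma_q}=\SL$, and Proposition \ref{reduction} concludes.
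\end{proof}

Proposition \ref{parabolic} does not require property $\mathcal{P}$. It therefore also gives the topological part of the main theorem of \cite{Y21}, which was not used above.

\begin{cor}[Ygouf \cite{Y21}]\label{dichotomy}
In a rank one affine invariant orbifold $\M$, the leaves of $\FM$ are all closed or all projectively dense.
\end{cor}

\begin{proof}
Let $q\in\M_1$ and let $\mathfrak{h}$ be the Lie algebra of $\overline{\Gamma_q}$. If $\exp N\in\Gamma_q$ with $N$ nilpotent, then $\mathrm{Ad}(\exp tN)$ preserves $\mathfrak{h}$ for all integers $t$. Being polynomial in $t$, it does so for all real $t$. By Theorem \ref{masur} and Proposition \ref{parabolic}, these one-parameter groups generate $\SL$. So $\mathfrak{h}$ is an ideal of $\mathfrak{sl}_2(\R)$, and $\Gamma_q$ is dense or discrete.

\medskip

If some $\Gamma_q$ is dense, Proposition \ref{reduction} applies. Otherwise they are all discrete. Let then $x_j\in\FM_q$ converge to $y$. Lemma \ref{local} gives $\FM_q=g_j\cdot\FM_y$ with $g_j\to\Id$. The matrices $g_jg_k^{-1}$ belong to the discrete group $\Gamma_q$, so the sequence $g_j$ is eventually constant, hence equal to $\Id$. Thus $y\in\FM_q$.
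\end{proof}

\begin{thebibliography}{EMM15}

\bibitem[CDF23]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia. A transfer principle: from periods to isoperiodic foliations. \emph{Geom. Funct. Anal.} 33 (2023), 57--169.

\bibitem[CWY23]{CWY} J. Chaika, B. Weiss and F. Ygouf. Horocycle dynamics in rank one invariant subvarieties I: weak measure classification and equidistribution. arXiv:2301.12419.

\bibitem[EM18]{EM} A. Eskin and M. Mirzakhani. Invariant and stationary measures for the $SL(2,\R)$ action on moduli space. \emph{Publ. Math. IH\'ES} 127 (2018), 95--324.

\bibitem[EMM15]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi. Isolation, equidistribution, and orbit closures for the $SL(2,\R)$ action on moduli space. \emph{Ann. of Math.} 182 (2015), 673--721.

\bibitem[Ham18]{Ham} U. Hamenst\"adt. Ergodicity of the absolute period foliation. \emph{Israel J. Math.} 225 (2018), 661--680.

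\bibitem[HW18]{HW} W. P. Hooper and B. Weiss. Rel leaves of the Arnoux--Yoccoz surfaces. \emph{Selecta Math.} 24 (2018), 875--934.

\bibitem[Mas86]{Mas} H. Masur. Closed trajectories for quadratic differentials with an application to billiards. \emph{Duke Math. J.} 53 (1986), 307--314.

\bibitem[McM14]{McM} C. McMullen. Moduli spaces of isoperiodic forms on Riemann surfaces. \emph{Duke Math. J.} 163 (2014), 2271--2323.

\bibitem[MW02]{MW} Y. Minsky and B. Weiss. Nondivergence of horocyclic flows on moduli space. \emph{J. Reine Angew. Math.} 552 (2002), 131--177.

\bibitem[SW04]{SW} J. Smillie and B. Weiss. Minimal sets for flows on moduli space. \emph{Israel J. Math.} 142 (2004), 249--260.

\bibitem[Vee89]{Vee} W. Veech. Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards. \emph{Invent. Math.} 97 (1989), 553--583.

\bibitem[Win22]{Win22} K. Winsor. Dense real Rel flow orbits and absolute period leaves. arXiv:2207.04628.

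\bibitem[Win26]{Win26} K. Winsor. Isoperiodic forms and invariant subvarieties of connected strata. arXiv:2606.01587.

\bibitem[Wri14]{Wri14} A. Wright. The field of definition of affine invariant submanifolds of the moduli space of abelian differentials. \emph{Geom. Topol.} 18 (2014), 1323--1341.

\bibitem[Wri15]{Wri15} A. Wright. Cylinder deformations in orbit closures of translation surfaces. \emph{Geom. Topol.} 19 (2015), 413--438.

\bibitem[Ygo20]{Y20} F. Ygouf. A criterion for density of the isoperiodic leaves in rank one affine invariant orbifolds. arXiv:2002.01186.

\bibitem[Ygo21]{Y21} F. Ygouf. Isoperiodic dynamics in rank 1 affine invariant orbifolds. arXiv:2101.01436.

\end{thebibliography}

\end{document}
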